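\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Fbar}{\overline{\bF}_q}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Sing}{Sing}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{Lemma}[theorem]{Lemma}
\newtheorem{Cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{Eg}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Irreducible linear sections of varieties over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a geometrically integral projective variety of degree $d$ over $\bF_q$, in characteristic $p>d$. We prove that a random $\bF_q$-linear section of positive dimension is geometrically irreducible with probability $1-O(d/q+d^3/q^2)$, with an absolute implied constant. The second term can be omitted if $X$ is smooth or the section has dimension at least two. In particular, a smooth variety has an irreducible curve section once $q\geq cd$, which is optimal up to the constant, and an arbitrary variety has one once $q\geq cd^{3/2}$. The best previous bound was quadratic in $d$ and required $p>d(d-1)$.
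\end{abstract}

\maketitle

\section*{Introduction}

Bertini's theorems say that a general linear section of a projective variety inherits smoothness and, in positive dimension, irreducibility. Both statements can fail for every section defined over a finite field $\bF_q$, and one would like to know how large $q$ must be in terms of the degree $d$. For smoothness, Ballico \cite{Bal} showed that $q\geq d(d-1)^{\dim X}$ suffices. Bounds linear in $d$ were obtained for lines transverse to smooth reflexive plane curves by Asgarli \cite{Asg}, and to smooth reflexive surfaces in $\bP^3$ by Asgarli, Duan and Lai \cite{ADL1}. The latter authors treated other smooth sections and reduced sections in \cite{ADL2}.

For irreducibility the problem is known as the effective Bertini, or effective Hilbert, irreducibility theorem. It underlies multivariate factorization algorithms and explicit Lang--Weil estimates. Kaltofen \cite{Kal} proved that a random plane section of an absolutely irreducible hypersurface is reducible with probability $O(d^4/q)$; see \cite{CM,BK} for refinements and applications. Following ideas of Ruppert \cite{Rup}, Gao \cite{Gao} obtained $O(d^3/q)$ in characteristic $p>2d^2$, and Lecerf \cite{Lec} obtained $O(d^2/q)$ for $p>d(d-1)$. As far as we know, this is the best available bound. The factor $d^2$ also appears in the bounds of Lorenzini \cite{Lor} and Vistoli \cite{Vis} for the number of reducible members of a pencil. The dimension of the locus of bad hyperplanes was bounded in \cite{Ben,PS}, and sections by hypersurfaces of large degree were studied in \cite{CP}.

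In this paper we prove a linear bound. The section of $X$ by a list of linear forms is called \emph{integral} if the intersection is proper and the intersection cycle over $\Fbar$ is a single variety with multiplicity one.

\begin{theorem}\label{main}
There is an absolute constant $c$ with the following property. Let $X\subseteq\bP^n$ be an integral projective variety over $\Fbar$ of dimension $m\geq2$ and degree $d<p$, and let $1\leq r<m$. The probability that the section of $X$ by $m-r$ random linear forms over $\bF_q$ is not integral is at most
\begin{enumerate}
\item $c\,d/q$, if $X$ is smooth or $r\geq2$;
\item $c\,(d/q+d^3/q^2)$, in general.
\end{enumerate}
\end{theorem}

Thus integral sections exist for $q>cd$ in case (1), and for $q>2cd^{3/2}$ in all cases. Over a prime field these inequalities already imply $p>d$, so no hypothesis on the characteristic remains. For polynomials the theorem reads as follows.

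\begin{Cor}\label{cor}
Let $f\in\bF_q[x_1,\dots,x_n]$ be absolutely irreducible of degree $d<p$. For random $\alpha,\beta,\gamma\in\bF_q^n$, the polynomial $f(\alpha+u\beta+v\gamma)\in\bF_q[u,v]$ is absolutely irreducible with probability $1-O(d/q+d^3/q^2)$.
\end{Cor}

Under Lecerf's hypothesis $p>d(d-1)$, the error is $O(d/q)$ instead of $O(d^2/q)$. The earlier results allow the coefficients to be drawn from an arbitrary subset of the field, whereas we use all of $\bF_q$. We do not know whether the term $d^3/q^2$ or the hypothesis $p>d$ can be removed. We make no attempt to optimize $c$.

The proof compares two estimates for the number $k$ of points in which a component of a reducible section of a surface meets the rest of that section. The Hodge index theorem shows that $k$ is rarely small (Section~\ref{sec:pencils}). A count of the $\bF_q$-lines tangent to a branch curve shows that $k$ is rarely large (Section~\ref{sec:tangent}). This count follows St\"ohr--Voloch \cite{SV} and \cite{Asg}, and the separate treatment of rational and nonrational points is modelled on \cite{ADL1}. The two estimates are combined in Section~\ref{sec:surfaces}, and Section~\ref{sec:higher} passes to higher dimensions. In Section~\ref{sec:classical} we show that the branch curves in question are usually Frobenius classical.

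The following example shows that the linear threshold for smooth varieties is optimal up to the constant.

\begin{Eg}
Katz's hypersurface $\sum_{i=0}^j(x_i^qy_i-x_iy_i^q)=0$ in $\bP^{2j+1}$ is smooth of degree $d=q+1$ \cite{Katz}. An alternating form on a three-dimensional space has rank $0$ or $2$, so each $\bF_q$-plane either lies in the hypersurface or meets it in $q+1$ lines. Hence a smooth variety over $\bF_p$ with $p=d-1$ need not have an integral curve section.

For an example with $2\leq d<p$, let $g$ be a product of $d$ pairwise nonproportional binary linear forms over $\bF_q$. The smooth surface $g(x_0,x_1)=g(x_2,x_3)$ contains $d^2$ lines over $\bF_q$ joining two skew lines. A random plane contains one of them with probability $(1+O(1/q))\,d^2/q^2$. So the failure probability cannot tend to zero unless $q/d\to\infty$.
\end{Eg}

\subsection*{Conventions}
Varieties are integral and projective over $\Fbar$, and need not be defined over $\bF_q$. The word \emph{rational} means defined over $\bF_q$, and $\Phi$ is the $q$-th power Frobenius map. A \emph{branch} of a curve is a point of its normalization. We write $A\ll B$ for $A=O(B)$, and all implied constants are absolute.

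Random forms are uniform and independent among the rational linear forms. A uniform element of an $\bF_q$-space $V$ lies in a given subspace of codimension $i$ of $V\otimes\Fbar$ with probability at most $q^{-i}$. In particular, a random form vanishes on a given variety of dimension $i$ with probability at most $q^{-i-1}$. Such a variety has at most $2q^i$ times its degree rational points.

The results are trivial if $d=1$ or $q/d$ is bounded. We therefore assume that $2\leq d<p$ and that $q/d$ exceeds a large absolute constant.

\section{Irreducible sections of surfaces}\label{sec:surfaces}

The main case of Theorem~\ref{main} is the following.

\begin{theorem}\label{thm:surface}
Let $X\subseteq\bP^n$ be a surface of degree $d<p$ with $s$ rational singular points. The probability that the section of $X$ by a random form is not integral is
\[
O\Bigl(\frac dq+\frac{\min(d^3,ds)}{q^2}\Bigr).
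\]
\end{theorem}

\subsection{Main ingredients in the proof}

Let $\nu\colon Y\to X$ be the normalization and $\rho\colon S\to Y$ the minimal resolution. Write $H$ for the hyperplane class on either surface, and $Y_h$, $S_h$ for the divisors of a form $h$. On normal surfaces we use Mumford's intersection numbers \cite{Mum}, which are computed by pulling back to a resolution and so satisfy the Hodge index theorem. Put
\[
L=K_S+3H,\qquad e=L\cdot H/d .
\]
The class $L$ is nef by the cone theorem \cite{Mori}. Indeed, the $K_S$-negative extremal rays are spanned by curves with $K_S$-degree at least $-3$, and these have positive $H$-degree because $K_S$ is $\rho$-nef. A general $Y_h$ is an integral curve, birational to a plane curve of degree $d$, so adjunction gives $1\leq e\leq d-1$.

By a \emph{net} we mean the span of three rational forms with no common zero on $X$. It defines a finite map $\pi\colon Y\to\bP^2$ of degree $d$, which is separable and tame because $d<p$. Its ramification divisor is $R\sim K_Y+3H$, and its discriminant divisor $B=\pi_*R$ has degree $de$. Members $h$ of the net correspond to lines $\ell\subset\bP^2$, and $Y_h$ is reduced exactly when $\ell\not\subseteq B$.

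\begin{Def}
An irreducible curve in a projective space is \emph{Frobenius classical} if $\Phi(z)$ is not on the tangent line at a general point $z$. A net is \emph{good} if each component of $B$ is a line or is Frobenius classical.
\end{Def}

By Proposition~\ref{prop:good}, three random forms span a good net with probability $1-O(d/q)$. Call $h$ \emph{admissible} if
\begin{itemize}
\item $h$ and two random forms span a good net with probability at least $9/10$,
\item $Y_h$ is reduced, and
\item no component of $Y_h$ maps into $\Sing X$.
\end{itemize}
Each condition fails with probability $O(d/q)$. For the first, use Markov's inequality. For the second, note that at most $d^2$ of the $q^2+q+1$ lines of a net lie in $B$. For the third, $\Sing X$ contains at most $d^2$ curves, as one sees on a general hyperplane section.

It remains to bound the probability of the set $\cB$ of admissible $h$ for which $Y_h$ is reducible. For $h\in\cB$ choose a component $C$ of $Y_h$ of degree $a\leq d/2$, depending only on the hyperplane. Let $C'=Y_h-C$, let $\tilde C\subset S$ be the strict transform of $C$, and define
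\[
k=\tilde C\cdot(S_h-\tilde C)=a-\tilde C^2 .
\]
We regard $C$, $a$ and $k$ as functions of $h$. We have $\tilde C^2\leq C^2\leq a^2/d$. Moreover $L\cdot\tilde C=k+2p_a(\tilde C)-2+2a$, where $0\leq p_a(\tilde C)\leq\binom{a-1}2$. Since $L$ is nef, it follows that
\begin{equation}\label{eq:basic}
a/2\leq C\cdot C'\leq k\leq L\cdot\tilde C\leq\min(k+a^2,\,de).
\end{equation}

The next two propositions say that $k$ is rarely small, and the third says that it is rarely large.

\begin{Prop}\label{prop:A}
We have $\bE[\one_\cB\,a/k]\ll d/q$.
\end{Prop}

\begin{Prop}\label{prop:B}
The set $\cF$ of all $h\in\cB$ with $a\leq e/40$ and $k\leq ae/40$ has probability at most $16d/q$.
\end{Prop}

\begin{Prop}\label{prop:C}
There are nonnegative functions $\tau,\sigma$ on $\cB$ such that
\[
k\ll a+\tau+\sigma,\qquad
\bE[\one_\cB\,\tau]\ll\frac{de}q,\qquad
\bE[\one_\cB\,\sigma/k]\ll\frac{\min(d^3,ds)}{q^2}.
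\]
\end{Prop}

\subsection{Estimate for the number of reducible sections}

\begin{proof}[Proof of Theorem~\ref{thm:surface}]
We claim that every $h\in\cB\setminus\cF$ satisfies
\[
1\ll a/k+\sigma/k+\tau/e .
\]
This is clear if $k\ll a$ or $k\ll\sigma$, so suppose that $k\ll\tau$. If $k>ae/40$, then $\tau/e\gg1$. Otherwise $a>e/40$, and then $(a/k)(\tau/e)\gg1$. This proves the claim. Taking expectations and applying the three propositions gives the theorem.
\end{proof}

\section{Reducible members of pencils}\label{sec:pencils}

In this section we prove Propositions~\ref{prop:A} and~\ref{prop:B}.

\subsection{An inequality at the base points}

A pencil spanned by rational forms $h,h'$ is \emph{proper} if it has finitely many base points $x\in Y$. Let $m_x$ be the intersection multiplicity at $x$ of two distinct members, so that $\sum m_x=d$. For a member $h\in\cB$, let $a_x$ be the intersection multiplicity at $x$ of $C$ with any other member, so that $\sum a_x=a$. Put
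\[
Q=\sum_x\frac{(a_x-m_xa/d)^2}{m_x}=\sum_x\frac{a_x^2}{m_x}-\frac{a^2}d .
\]
If $x\notin C\cap C'$, then $a_x$ equals $0$ or $m_x$. Therefore
\begin{equation}\label{eq:Q}
Q\geq\frac a2-\sum_{x\in C\cap C'}a_x .
\end{equation}
The following lemma is a form of the positivity of the height pairing on a fibration; compare \cite{Shi}.

\begin{Lemma}\label{lem:hodge}
In a proper pencil, summing over the hyperplanes that belong to $\cB$, we have
\[
\sum\frac{(a_x-m_xa/d)^2}{k}\leq m_x\quad\text{for each base point }x,
\qquad\text{and}\qquad\sum\frac Qk\leq d .
\]
\end{Lemma}

\begin{proof}
On the normalized blow-up of the base scheme, let $Z_x$ be the exceptional Cartier divisor over $x$. Then $Z_x^2=-m_x$, and $F=H-\sum Z_x$ is the class of a fibre of the map to $\bP^1$. The blow-up is finite over $Y\times\bP^1$, so no exceptional curve lies in a fibre. Thus the fibre of $h\in\cB$ is the sum $\hat C+\hat C'$ of the strict transforms of $C$ and $C'$, and
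\[
\hat C\cdot F=0,\qquad-\hat C^2=\hat C\cdot\hat C'\leq C\cdot C'\leq k .
\]
The class $w=Z_x-(m_x/d)H$ satisfies $w\cdot F=0$, $w^2\geq-m_x$ and $w\cdot\hat C=a_x-m_xa/d$. By the Hodge index theorem, a class orthogonal to $F$ has nonpositive square. The curves $\hat C$ are pairwise disjoint, so
\[
0\geq\Bigl(w+\sum\frac{w\cdot\hat C}{k}\,\hat C\Bigr)^2\geq-m_x+\sum\frac{(w\cdot\hat C)^2}{k}.
\]
This is the first inequality. For the second, divide by $m_x$ and sum over the base points, of which there are at most $d$.
\end{proof}

To use \eqref{eq:Q}, we need the base points to avoid $C\cap C'$ most of the time. At most $ad$ branches of $C$ pass through $C\cap C'$. This follows from B\'ezout's theorem, because some hypersurface of degree at most $d$ contains $\nu(C')$ but not $\nu(C)$.

\begin{Lemma}\label{lem:avoid}
Let $h\in\cB$, and let $T$ be a set of at most $ad$ branches of $C$. Let $V$ be the space of all rational forms or, if $a\geq2$, the space of those vanishing at a given rational point. Let $j(b)$ be the least order of an element of $V$ at the branch $b$. Then a uniform $g\in V$ satisfies
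\[
\sum_{b\in T}\bigl(\ord_bg-j(b)\bigr)\leq a/8
\]
with probability at least $9/10$.
\end{Lemma}

\begin{proof}
The space $V$ defines a nonconstant map from the normalization of $C$. Let $j(b)+i(b)$ be the second smallest order at $b$ of an element of $V\otimes\Fbar$. A general pencil in $V\otimes\Fbar$ has degree at most $a<p$ on $C$, so it is separable. The Riemann--Hurwitz formula then gives $\sum_b(i(b)-1)\leq a^2$.

The number $o_b=\min(\ord_bg-j(b),a)$ is positive with probability at most $1/q$, and exceeds $i(b)$ with probability at most $1/q^2$. Hence
\[
\bE\sum_{b\in T}o_b\leq\frac{ad+a^2}q+\frac{a^2d}{q^2}\leq\frac{3ad}q .
\]
Markov's inequality finishes the proof, since $q/d$ is large.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:A}]
Fix $h\in\cB$ and let $h'$ be random. Their pencil is proper with probability at least $1-d/q^2$. By \eqref{eq:Q} and Lemma~\ref{lem:avoid}, with probability at least $1/2$ it is proper and $Q\geq a/4$. Now let $h$ be random as well. Given the pencil, $h$ is equally likely to define each of its $q+1$ rational members. Lemma~\ref{lem:hodge} therefore gives
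\[
\bE[\one_\cB\,a/k]\leq8\,\bE[\one_{\mathrm{proper}}\one_\cB\,Q/k]\leq\frac{8d}{q+1}.\qedhere
\]
\end{proof}

\subsection{Estimate for the number of components of small degree}

\begin{proof}[Proof of Proposition~\ref{prop:B}]
Suppose that $\theta=\Pr(\cF)>16d/q$. Consider the $\mathbb Q$-divisor $D=\bE[\one_\cF\,\tilde C/a]$ on $S$. By \eqref{eq:basic},
\begin{equation}\label{eq:D}
D\cdot H=\theta,\qquad D\cdot L\leq e\theta/20 .
\end{equation}
We will bound $D^2$ from below. It is the expectation, over two random forms $h_1,h_2$, of
\[
I(h_1,h_2)=\one_\cF(h_1)\one_\cF(h_2)\,\tilde C_1\cdot\tilde C_2/(a_1a_2).
\]
This number can be negative only if $C_1=C_2$. In that case it is at least $-k/a^2\geq-d$, and $h_2$ vanishes on $C_1$. Such pairs contribute at least $-\theta d/q^2$, and they do not span proper pencils.

Fix a proper pencil. For a member $h\in\cF$, let $A_h$ be the set of base points on $C$ that are smooth on $Y$ and do not lie on $C'$. At a point $x\in A_{h_1}\cap A_{h_2}$, with $h_1,h_2$ distinct members, the curves $\tilde C_1$ and $\tilde C_2$ meet with multiplicity $m_x$. Define
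\[
f(x)=\sum_{h\in\cF:\ x\in A_h}\frac1a,\qquad
W=\sum_xm_xf(x)=\sum_{h\in\cF}\frac1a\sum_{x\in A_h}a_x ,
\]
where $h$ runs over the hyperplanes of the pencil. Summing over ordered pairs of distinct members and using the Cauchy--Schwarz inequality, we get
\begin{equation}\label{eq:W}
\sum I(h_1,h_2)\geq\sum_xm_xf(x)^2-W\geq W^2/d-W .
\end{equation}

Each branch of $C$ through $C'\cup\Sing Y$ contributes at least $1$ to $k$, and $k\leq ad$ on $\cF$. So Lemma~\ref{lem:avoid} applies to these branches. Given $h\in\cF$, with probability at least $4/5$ a random second form gives a proper pencil with $\sum_{x\in A_h}a_x\geq7a/8$. Setting $W=0$ when the two forms do not span a proper pencil, we obtain
\[
\tfrac7{10}(q+1)\theta\leq\bE[W]\leq(q+1)\theta .
\]
A pencil has $q(q+1)$ ordered pairs of distinct rational members. Hence \eqref{eq:W} yields
\[
D^2\geq\frac{\bE[W]^2/d-\bE[W]}{q(q+1)}-\frac{\theta d}{q^2}
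\geq\frac{\theta^2}{4d}-\frac{2\theta}q\geq\frac{\theta^2}{8d}.
\]

By the Hodge index theorem, the Gram determinant of $D,H,L$ is nonnegative and $D^2H^2\leq(D\cdot H)^2$. Expanding the determinant and using $L^2\geq0$ gives the standard inequality
\[
(L\cdot H)\,D^2\leq2\,(D\cdot L)(D\cdot H).
\]
With \eqref{eq:D} this says that $e\theta^2/8\leq e\theta^2/10$, a contradiction.
\end{proof}

\section{Tangent lines to the branch curve}\label{sec:tangent}

In this section we prove Proposition~\ref{prop:C}. Write $k=\sum_{x\in C}k_x$, where $k_x\geq0$ is the contribution of the points of $S$ over $x\in Y$.

\subsection{Local contributions}

Fix a net $\pi$, and let $x\in Y$ and $y=\pi(x)$. Let $m_x$ be the local degree of $\pi$ at $x$. Both $m_x$ and the number $a_x$ used below agree with those of Section~\ref{sec:pencils} for the pencil of lines through $y$.

The completed local ring at $x$ is free over the one at $y$, because $Y$ is Cohen--Macaulay. Its discriminant divisor $B_x$ is the direct image of the germ of $R$ at $x$. For a line $\ell\not\subseteq B$ through $y$, define
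\[
w_x=\mult_yB_x,\qquad t_x(\ell)=(B_x\cdot\ell)_y-w_x\geq0 .
\]
Let $\delta_x$ be the delta invariant of the reduced curve $\pi^{-1}(\ell)$ at $x$, and $r_x\leq\delta_x+1$ its number of branches. Discriminants commute with restriction to $\ell$. Comparing $\pi^{-1}(\ell)$ with its normalization, which is tame over $\ell$, we find
\begin{equation}\label{eq:disc}
(B_x\cdot\ell)_y=2\delta_x+m_x-r_x .
\end{equation}

Call $x$ \emph{special} if $Y$ is singular at $x$ or $d\pi$ vanishes at $x$. For a general line through $y$, we have $\delta_x\geq1$ if $x$ is special and $\delta_x=0$ otherwise. So \eqref{eq:disc} gives
\begin{equation}\label{eq:w}
w_x\geq m_x\ \text{ if $x$ is special},\qquad w_x=m_x-1\ \text{ otherwise}.
\end{equation}

\begin{Lemma}\label{lem:local}
Let $h\in\cB$ be the member of the net corresponding to $\ell$, and let $x\in C$. Then $k_x\leq2t_x(\ell)+a_x$. If $x$ is not special, then $k_x\leq2t_x(\ell)$.
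\end{Lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:kdelta}
k_x\leq2\delta_x .
\end{equation}
Take local coordinates $(u,v)$ at $y$ with $\ell=\{v=0\}$, and let $R_S$ be the divisor of $dv\wedge du$ on $S$ near $\rho^{-1}(x)$. Since $K_S$ is $\rho$-nef, the negativity lemma gives $R_S\leq\rho^*R$.

Let $G$ be any component of $Y_h$, with strict transform $\tilde G$. Locally on $S$ write $v=gg'$, where $g$ defines $\tilde G$. Along $\tilde G$ we have $dv\wedge du=g'\,dg\wedge du$. By adjunction, the order of this form on a branch $b$ of $\tilde G$ is at least
\[
\ord_bg'+\ord_bdu=\ord_bg'+\ord_bu-1 .
\]
Sum over all branches of $Y_h$ at $x$. The terms $\ord_bg'$ are nonnegative, and those belonging to $C$ add up to $k_x$. Therefore
\[
(B_x\cdot\ell)_y=(R\cdot Y_h)_x\geq k_x+m_x-r_x ,
\]
and \eqref{eq:kdelta} follows from \eqref{eq:disc}. If $x$ is not special, then $t_x(\ell)=2\delta_x-r_x+1\geq\delta_x$ by \eqref{eq:w}. This proves the second assertion.

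For the first, blow up $y$. Let $E$ be the exceptional curve, $\ell'$ the strict transform of $\ell$, and $y'=E\cap\ell'$. Let $Y'$ be the normalization of the blown-up plane in the function field of $Y$, and consider only the part of $Y'$ over the germ $(Y,x)$. Suppose that it has $N$ points over a general point of $E$, and $N'$ points $x'$ over $y'$. Then $N'\leq N$, because each component of the preimage of $E$ dominates $E$.

By tameness, the discriminant of this part of $Y'$ is the strict transform of $B_x$ plus $(m_x-N)E$. It meets $\ell'$ with multiplicity $t_x(\ell)+m_x-N$. The proofs of \eqref{eq:disc} and \eqref{eq:kdelta} apply equally to $Y'$ and $\ell'$, and $\sum m_{x'}=m_x$. Hence
\[
\sum_{x'}\delta_{x'}\leq\sum_{x'}(2\delta_{x'}-r_{x'}+1)=t_x(\ell)-N+N'\leq t_x(\ell).
\]
The minimal resolution of $Y'$ dominates $S$. On it, the divisor of $h$ is the pullback of $\ell'+E$, and the pullback of $E$ meets the strict transform of $C$ over $x$ with multiplicity $a_x$. The projection formula gives
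\[
k_x\leq\sum_{x'}k_{x'}+a_x\leq2t_x(\ell)+a_x.\qedhere
\]
\end{proof}

\subsection{Estimate for the number of special points and tangent lines}

\begin{Lemma}\label{lem:global}
For a good net we have
\[
\sum_{x\text{ special}}m_x\leq4de^2,\qquad
\sum_\ell\ \sum_{x\in\pi^{-1}(\ell)}t_x(\ell)\leq qde+2de^2,
\]
where $\ell$ runs over the rational lines not contained in $B$.
\end{Lemma}

\begin{proof}
Write $R=\sum c_i\Gamma_i$. Let $\Gamma_i$ have degree $d_i=H\cdot\Gamma_i$, geometric genus $g_i$, and $n_i$ branches through $\Sing Y$. We claim that
\begin{equation}\label{eq:budget}
\sum_ic_i\,(2g_i-2+2d_i+n_i/2)\leq2de^2 .
\end{equation}
For $\Gamma=\Gamma_i$, write $\rho^*(K_Y+\Gamma)=K_S+\tilde\Gamma+\sum\lambda_EE$, where $E$ runs over the exceptional curves. All $\lambda_E$ are nonnegative by the negativity lemma. If $E$ meets $\tilde\Gamma$, intersecting with $E$ gives
\[
-E^2\lambda_E\geq K_S\cdot E+1\geq\max(1,-E^2-1),
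\]
so $\lambda_E\geq1/2$. Thus $(K_Y+\Gamma_i)\cdot\Gamma_i\geq2g_i-2+n_i/2$. By the Hodge index theorem, the left side of \eqref{eq:budget} is at most
\[
(K_Y+2H)\cdot R+\sum c_i\Gamma_i^2\leq R^2+\sum c_id_i^2/d\leq2de^2,
\]
as claimed.

For a branch $b$ of $\Gamma_i$ at $x$, let $j_b$ be the order on $b$ of a general line through $\pi(x)$. Then
\[
w_x=\sum_ic_i\sum_{b\text{ at }x}j_b,\qquad
t_x(\ell)=\sum_ic_i\sum_{b\text{ at }x}(\ord_b\ell-j_b).
\]
The map $\Gamma_i\to\pi(\Gamma_i)$ has degree less than $p$, so it is separable. The Riemann--Hurwitz formula for a general pencil of lines gives $\sum_b(j_b-1)\leq2g_i-2+2d_i$. If $b$ passes through a special point that is smooth on $Y$, then $j_b\geq2$, and so $j_b\leq2(j_b-1)$. It follows that
\[
\sum_{x\text{ special}}w_x\leq\sum_ic_i\bigl(2(2g_i-2+2d_i)+n_i\bigr)\leq4de^2 .
\]
Together with \eqref{eq:w}, this proves the first inequality.

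In the second sum, a branch $b$ contributes only when $\ell$ is the tangent line to its image. In particular, the $\Gamma_i$ that map to lines do not contribute. For the others, the St\"ohr--Voloch determinant $\det(\pi,d\pi,\Phi\circ\pi)$ is nonzero, because the net is good. It is a section of a line bundle of degree $2g_i-2+(q+2)d_i$ on the normalization of $\Gamma_i$.

Suppose that the tangent line $\ell$ of $b$ is rational. Choose rational affine coordinates with $\ell=\{v=0\}$. Up to sign, the determinant is $(v^q-v)\,du-(u^q-u)\,dv$, whose order at $b$ is at least $\ord_b\ell-1\geq\ord_b\ell-j_b$. So the second sum is at most $\sum c_i(2g_i-2+(q+2)d_i)$, and \eqref{eq:budget} completes the proof.
\end{proof}

\subsection{Averaging over nets}

\begin{proof}[Proof of Proposition~\ref{prop:C}]
If $d<64$, then $k\ll a$ by \eqref{eq:basic}, and we take $\tau=\sigma=0$. Assume that $d\geq64$ and fix $h\in\cB$. Call a rational point $P\in\nu(C)$ \emph{heavy} if
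\[
\mult_P\nu(Y_h)>d/32\qquad\text{or}\qquad\mult_P\nu(C)>\max(4,a/4),
\]
and \emph{light} otherwise. The multiplicities $\mu$ of a reduced curve of degree $d'$ satisfy $\sum\mu(\mu-1)\leq d'(d'-1)$, as one sees by projecting to a plane. So there are $O(1)$ heavy points of the first kind, and those of the second kind have total multiplicity at most $8a$ on $\nu(C)$. Thus
\begin{equation}\label{eq:heavy}
\sum_{P\text{ heavy}}\mult_P\nu(C)\ll a .
\end{equation}

Let $h',h''$ be random, let $x\in C$, and put $P=\nu(x)$. Call $x$ \emph{typical} if $h,h',h''$ span a good net $\pi$ and the following conditions hold.
\begin{itemize}
\item[(a)] If $P$ is not rational, then $\pi(x)$ is not rational.
\item[(b)] If $P$ is rational, let $g$ be the nonzero combination of $h',h''$ that vanishes at $P$. Then:
\begin{itemize}
\item[(b1)] on each branch of $Y_h$ over $P$, the order of $g$ is the least possible for a form vanishing at $P$;
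\item[(b2)] if $X$ is smooth at $P$, then $x$ is not special;
\item[(b3)] if $P$ is light and $a\geq16$, then $Q\geq a/8$ in the pencil spanned by $h$ and $g$.
\end{itemize}
\end{itemize}

Each $x$ is typical with probability at least $1/2$. Indeed, the net fails to be good with probability at most $1/10$. Condition (a) fails only if one of the $q+1$ rational combinations of $h',h''$ vanishes at $P$. That has probability at most $(q+1)/q^2$, since such a form also vanishes at $\Phi(P)$. In (b), up to a scalar, $g$ is uniform among the forms vanishing at $P$. So (b1) and (b2) fail with probabilities at most $d/q$ and $1/q^2$. Finally, apply Lemma~\ref{lem:avoid} to the branches of $C$ through $C\cap C'$. Under the hypotheses of (b3), with probability at least $9/10$ the sum in \eqref{eq:Q} is at most $\mult_P\nu(C)+a/8\leq3a/8$, and then $Q\geq a/8$.

When the net is good and $\ell$ is the line of $h$, define
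\[
\mathcal T=2\sum_{x\in\pi^{-1}(\ell)}t_x(\ell)+\sum_{\substack{x\in\pi^{-1}(\ell)\text{ special}\\ \pi(x)\text{ not rational}}}m_x,
\qquad
\mathcal U=\sum_{\substack{x\text{ typical and special}\\ \nu(x)\text{ rational and light}}}a_x .
\]
Otherwise put $\mathcal T=\mathcal U=0$. Let $\tau(h)$ and $\sigma(h)$ be their expectations over $h',h''$. By (b1), the numbers $a_x$ at typical points over a rational point $P$ add up to at most $\mult_P\nu(C)$. So Lemma~\ref{lem:local}, condition (a) and \eqref{eq:heavy} give
\[
\sum_{x\text{ typical}}k_x\leq\mathcal T+\mathcal U+O(a).
\]
Taking expectations, we obtain $k\ll a+\tau+\sigma$.

Now let $h$ be random too. Given the net, $\ell$ is uniform among the $q^2+q+1$ rational lines. It therefore suffices to prove, for each good net, that
\begin{equation}\label{eq:goal}
\sum_\ell\mathcal T\ll qde,\qquad\sum_\ell\mathcal U/k\ll\min(d^3,ds),
\end{equation}
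where $\ell$ runs over the members that belong to $\cB$. The first bound follows from Lemma~\ref{lem:global}, since $e<q$ and a nonrational point lies on at most one rational line.

For the second, fix a special point $x$ with $\nu(x)$ rational. Consider the lines $\ell$ for which $x$ occurs in $\mathcal U$. They all belong to the proper pencil of lines through $\pi(x)$, and there are two cases.

If $a_x>2m_xa/d$, then $a_x\leq a_x^2\leq4(a_x-m_xa/d)^2$. By Lemma~\ref{lem:hodge}, these lines contribute at most $4m_x$ to $\sum a_x/k$.

Suppose instead that $1\leq a_x\leq2m_xa/d$. Since $\nu(x)$ is light, (b1) gives $m_x\leq d/32$, and hence $a\geq16$. Then (b3) gives $a_x\leq16m_xQ/d$. By Lemma~\ref{lem:hodge}, these lines contribute at most $16m_x$.

In view of (b2), we conclude that $\sum_\ell\mathcal U/k\leq20\sum m_x$, where $x$ runs over the special points above the rational singular points of $X$. The sum $\sum m_x$ is at most $4d^3$ by Lemma~\ref{lem:global}. It is also at most $ds$, because the local degrees in a fibre of $\pi$ add up to $d$. This proves \eqref{eq:goal}.
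\end{proof}

\section{Irreducible sections in higher dimensions}\label{sec:higher}

Let $\theta_j$ be the supremum, over all varieties of dimension $j$ and degree $d$, of the probability that the section by one random form is not integral. The second half of the next proof is a variance argument in the manner of \cite{PS}.

\begin{Lemma}\label{lem:higher}
We have $\sum_{j\geq3}\theta_j\ll d/q$.
\end{Lemma}

\begin{proof}
Let $X$ have dimension $j\geq3$. Cutting it by $j-2$ general hyperplanes over $\Fbar$ gives a surface $X_0$ of degree $d$ with no rational points. There are only finitely many rational forms, so we may also arrange that each one giving a non-integral section of $X$ does the same for $X_0$. Theorem~\ref{thm:surface} with $s=0$ gives $\theta_j\leq c_1d/q$ for an absolute constant $c_1$.

We now show by induction that $\theta_j\leq2q^{3-j}$ for $j\geq4$. The section of $X$ by $j-2$ random forms fails to be integral with probability at most
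\[
\theta_3+\dots+\theta_j\leq2c_1d/q+4/q\leq1/2 .
\]
When it is integral, so is the hyperplane section by each nontrivial rational combination of these forms. Up to scalars there are at least $q^{j-3}$ combinations, and they are uniform and pairwise independent. Suppose that each gives a non-integral section with probability $\theta>0$. By Chebyshev's inequality, none does so with probability at most $1/(\theta q^{j-3})$. Hence $\theta\leq2q^{3-j}$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply the forms one at a time. An integral section is again a variety of degree $d$, so Lemma~\ref{lem:higher} settles the case $r\geq2$. For $r=1$, the first $m-2$ forms cut out an integral surface with probability $1-O(d/q)$. Theorem~\ref{thm:surface} then gives (2).

Suppose that $X$ is smooth. A singular point $P$ of that surface is a common zero of the $m-2$ forms at which their differentials on $T_PX$ are dependent. For a given rational point $P\in X$, this happens with probability at most
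\[
q^{-(m-2)}\sum_{i=1}^{m-2}q^{-(m-i+1)}\leq2q^{-m-1}.
\]
Since $X$ has at most $2dq^m$ rational points, the expected value of $s$ is at most $4d/q$. So the second term in Theorem~\ref{thm:surface} contributes $O(d^2/q^3)$, which proves (1).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The case $n\leq2$ is immediate, so let $n\geq3$. With probability $1-O(1/q)$, the vectors $\beta,\gamma$ are independent. In that case the plane they span through $\alpha$ is uniform among the rational planes of $\bP^n$ that are not at infinity. Up to an event of probability $O(1/q)$, this is also the distribution of the zero set of $n-2$ random forms. Now apply Theorem~\ref{main} to the projective closure of $\{f=0\}$.
\end{proof}

\section{Frobenius classical branch curves}\label{sec:classical}

It remains to justify the statement about good nets used in Section~\ref{sec:surfaces}. The arguments here are independent of the previous estimates.

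\begin{Prop}\label{prop:good}
For a surface $X$ of degree $2\leq d<p$, three random forms span a good net with probability $1-O(d/q)$.
\end{Prop}

\subsection{Surfaces of degree less than the characteristic}

Let $\Delta=\sum x_i^q\,\partial/\partial x_i$. For a surface $\{F=0\}\subset\bP^3$, the equation $\Delta F=0$ defines the auxiliary surface $S_{1,0}$ of \cite{ADL1}. The contact computation below is familiar from \cite{SV,HV}.

\begin{Lemma}\label{lem:classical}
Let $X'=\{F=0\}\subset\bP^3$ be an irreducible surface of degree $2\leq d<p$.
\begin{enumerate}
\item A plane curve that is neither a line nor Frobenius classical has degree at least $p$.
\item Every irreducible curve in $\Sing X'$ is a line or is Frobenius classical.
\item The polynomial $F$ does not divide $\Delta F$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Suppose that a curve is not Frobenius classical. In affine coordinates $z$, with a separating parameter, we have $z^q-z=\lambda z'$ for a nonzero function $\lambda$. Differentiating shows that $z''$ is a multiple of $z'$, and hence so is every higher derivative. By Taylor's formula, the curve agrees with its tangent line modulo the $p$-th power of the maximal ideal at a general point. Consequently, a form of degree less than $p$ that vanishes on the curve vanishes on the general tangent line. This proves (1). Applied to $F$ and its partial derivatives, it also proves (2), since $\Sing X'$ contains only finitely many lines.

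Suppose that $F\mid\Delta F$. As $\Delta$ is a derivation, $F\mid\Delta^iF$ for all $i$. Since $\Delta$ kills $q$-th powers and $d<p$, we have
\[
F(x_0+tx_0^q,\dots,x_3+tx_3^q)=\sum_{i=0}^dt^i\Delta^iF/i!\,.
\]
So $X'$ contains the line through $z$ and $\Phi(z)$ for each nonrational $z\in X'$. The lines on a surface other than a plane form a family of dimension at most one. Thus, for general $z$, this line $\ell$ arises from infinitely many of its points, which forces $\Phi(\ell)=\ell$. But finitely many rational lines cannot cover $X'$. This proves (3).
\end{proof}

\subsection{Most nets are good}

\begin{proof}[Proof of Proposition~\ref{prop:good}]
Choose the forms $h_0,h_1,h_2$ one at a time. At each step the new form must not vanish on any of at most $d$ components, so they span a net with probability $1-O(d/q)$. Fix an unramified fibre of $\pi$ consisting of $d$ smooth points of $X$. With probability at least $1-d/q$, a fourth random form $h_3$ separates one of these points from the others. In that case
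\[
\varphi=(h_0:h_1:h_2:h_3)\colon Y\to\bP^3
\]
is finite and birational onto a surface $X'=\{F=0\}$ of degree $d$.

The event that four forms define a finite map birational onto its image is invariant under $\mathrm{GL}_4(\bF_q)$. We may therefore fix such a $\varphi$ and take $\pi$ to be its composition with the projection from a uniform point $O\in\bP^3(\bF_q)$. The probability that $O\in X'$ is $O(d/q)$.

Suppose that $O\notin X'$ and the net is not good. Let $\Gamma$ be a component of $R$ whose image $\pi(\Gamma)$ is neither a line nor Frobenius classical, and put $\Gamma'=\varphi(\Gamma)$. The map $\Gamma'\to\pi(\Gamma)$ is separable, and projection from $O$ commutes with $\Phi$. So, for general $z\in\Gamma'$, the plane $\Pi_z$ spanned by $O$ and the tangent line $T_z\Gamma'$ contains $\Phi(z)$. There are two cases.

If $\Gamma'\subseteq\Sing X'$, then $\Gamma'$ is one of at most $d^2$ curves. By Lemma~\ref{lem:classical}(2), the plane $\Pi_z$ is spanned by $T_z\Gamma'$ and $\Phi(z)$.

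If $\Gamma'\not\subseteq\Sing X'$, then ramification along $\Gamma$ means that $O\in T_zX'$. So $\Pi_z=T_zX'$, and $\Gamma'$ lies in $X'\cap\{\Delta F=0\}$. By Lemma~\ref{lem:classical}(3), this intersection is a curve of degree at most $d(q+d-1)$. By Lemma~\ref{lem:classical}(1), we have $\deg\Gamma'\geq p>d$. So $\Gamma'$ is one of at most $q+d$ curves.

In both cases the planes $\Pi_z$ depend only on $\Gamma'$ and not on $O$. They are not all equal, since $\pi(\Gamma)$ is not a line. Therefore $O$ lies on a line determined by $\Gamma'$. This leaves at most $(d^2+q+d)(q+1)$ choices of $O$, which form a proportion $O(d/q)$ of $\bP^3(\bF_q)$.
\end{proof}

\end{document}
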